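\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\op}{\operatorname}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introteo}{Theorem}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Admissible Complexes of Planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A complex is an $n$-dimensional family of $k$-planes in $\IP^n$. It is admissible when the Gelfand--Graev--Shapiro inversion formula for the $k$-plane transform can be written using only planes of the family. Gelfand and Graev described the admissible complexes of lines in general position. We solve the corresponding problem for all $k$ and $n$: a complex with smooth characteristic scheme is admissible if and only if the projection of a Segre variety defined by its tangent space is birational. For $k=2$ we prove the same criterion whenever the characteristic scheme is reduced, and for all complexes in $\IP^5$. We also show that a torus orbit in the Grassmannian is admissible exactly when its matroid is series-parallel.
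\end{abstract}

\maketitle

\section{Introduction}

The $k$-plane transform of a smooth compactly supported function $f$ on $\IC^n\subset\IP^n$ is the function
\begin{equation*}
\varphi(h)=\int_h f
\end{equation*}
of a complex $k$-plane $h$. As $f$ depends on $n$ variables, one expects to recover it from the values of $\varphi$ on an $n$-dimensional family $K$ of planes. Such a family is called a \emph{complex}. Gelfand, Graev and Shapiro constructed in \cite{GGS} a differential operator $\kappa$ that turns $\varphi$ into a form on the variety of planes through a point $p$, from which $f(p)$ is found by integration. The complex $K$ is \emph{admissible} if the restriction of this form to the planes of $K$ involves, up to an exact term, only derivatives of $\varphi$ along $K$ (see Definition~\ref{def:adm}).

The problem of describing the admissible complexes goes back to Gelfand and Graev, who met them in the Plancherel formula for $\op{GL}(n,\IC)$ \cite{GGplanes}. They solved it in \cite{GGlines} for complexes of lines in general position, which turn out to be defined by incidence and tangency conditions. Degenerate complexes of lines were studied by Maius \cite{Maius}, and families of rational curves by Bernstein and Gindikin (see \cite{Gindikin}).

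For $k>1$ the closest earlier work is due to Goncharov. It is based on the conormal geometry of the incidence relation, which also appears in Guillemin's account \cite{Guillemin}. For a plane $h\in K$, the pairs consisting of a point of $h$ and a hyperplane containing $h$ form a Segre variety $S=\IP^k\times\IP^{n-k-1}$. Tangent vectors to the Grassmannian at $h$ are linear forms on $S$. Hence $T_hK$ defines a linear projection
\begin{equation*}
\pi_h:S\dashrightarrow\IP^{n-1}.
\end{equation*}
We call its base scheme $Z_h$ the \emph{characteristic scheme}. We always assume that $\pi_h$ is dominant for general $h$, as otherwise $\kappa$ gives no information at a general point. Goncharov singled out the birationality of $\pi_h$ as a necessary condition \cite{Gon89}, and constructed admissible families from varieties of minimal degree \cite{Gon90}. The Segre variety $S$ itself has minimal degree only for lines and for planes of codimension at most two.

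In this paper we prove that birationality is also sufficient in general position, for all $k$ and $n$. We denote by $H$ the hyperplane class of $S$.

\begin{introteo}\label{thmA}
Let $K$ be a complex of $k$-planes in $\IP^n$ such that $Z_h$ is smooth for general $h\in K$. Then the following are equivalent:
\begin{enumerate}
\item $K$ is admissible;
\item $\pi_h$ is birational for general $h$;
\item $\int_{Z_h}(1+H)^{n-1}c(N_{Z_h/S})^{-1}=\binom{n-1}{k}-1$ for general $h$.
\end{enumerate}
\end{introteo}

The scheme $Z_h$ may have components of different dimensions. It may also be a local complete intersection whose blow-up has rational singularities. The main point is that admissibility, which for $k>1$ involves higher derivatives of $K$, is decided by the tangent spaces of $K$. As in the case of lines, the algebraic complexes in Theorem~\ref{thmA} are complete families of planes having prescribed contact with fixed varieties (Proposition~\ref{prop:contact}).

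For planes of dimension two we need much less.

\begin{introteo}\label{thmB}
Let $K$ be a complex of $2$-planes in $\IP^n$. Assume that $Z_h$ is reduced for general $h$, or that $n\leq5$. Then $K$ is admissible if and only if $\pi_h$ is birational for general $h$.
\end{introteo}

In the last section we treat orbits of the diagonal torus of $\IP^n$. The orbit of a plane has dimension $n$ exactly when the matroid of the plane is connected.

\begin{introteo}\label{thmC}
The torus orbit of a $k$-plane with connected matroid is an admissible complex if and only if the matroid is series-parallel.
\end{introteo}

These results do not cover every complex. We do not know whether birationality is sufficient with no assumption on $Z_h$ (Question~\ref{qu}).

\subsection*{Notation}

We set $m=n-k-1$ and $S=\IP^k\times\IP^m$, with homogeneous coordinates $u=(u_0,\ldots,u_k)$ and $\xi=(\xi_0,\ldots,\xi_m)$. We regard $u$ as a column and $\xi$ as a row. We write $\cO(j)$ for $\cO_S(j,j)$, and $R=\bigoplus_{j\geq0}R_j$ for the ring generated by the products $u_i\xi_j$. Thus $R_j=H^0(S,\cO(j))$.

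An $(m+1)\times(k+1)$ matrix $A=(a_{ji})$, with columns $A_0,\ldots,A_k$, stands for the plane $\{(u,Au)\}\subset\IP^n$. A point $(u,\xi)\in S$ stands for the point $(u,Au)$ of this plane together with the hyperplane $\{(x,y)\mid\xi(y-Ax)=0\}$.

A complex is given locally by a holomorphic embedding $t\mapsto A(t)$ of a polydisc, with $t=(t_1,\ldots,t_n)$. We write $\partial_a=\partial/\partial t_a$. The word \emph{general} means outside a proper analytic subset.

\section{Admissible complexes}\label{sec:adm}

In this section we write the condition of admissibility in algebraic form and show that it forces $\pi_h$ to be birational.

In the chart $u_0=1$ we have $\varphi(A)=\int f(u,Au)\,du\,d\bar u$. This function satisfies John's equations
\begin{equation*}
\frac{\partial^2\varphi}{\partial a_{ji}\,\partial a_{j'i'}}=\frac{\partial^2\varphi}{\partial a_{ji'}\,\partial a_{j'i}}.
\end{equation*}
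The substitution $\partial/\partial a_{ji}\mapsto u_i\xi_j$ identifies $R$ with the ring of holomorphic differential operators with constant coefficients modulo these equations. So we can record an operator by its effect on the function $e^{\xi Au}$.

The planes through a point $p=(x,y)$ are those with $Ax=y$. On them the operator of \cite{GGS} is
\begin{equation*}
\kappa=\bigwedge_{i=1}^k\Big(\sum_{j=0}^m da_{ji}\,\frac{\partial}{\partial a_{j0}}\Big).
\end{equation*}
The form $(\kappa\wedge\bar\kappa)\varphi$ is closed, and its integral over a $2k$-cycle is $f(p)$ times a constant that depends on the cycle. We recall this as motivation and do not use it in the proofs.

Let now $K$ be a complex. We set
\begin{equation*}
\Phi=\xi A(t)u,\qquad s_a=\partial_a\Phi\quad(a=1,\ldots,n).
\end{equation*}
Then $\pi_h=[s_1:\ldots:s_n]$, and $Z_h$ is defined by $s_1=\ldots=s_n=0$.

Let $F$ be the field of rational functions in $x=(x_0,\ldots,x_k)$ whose coefficients are meromorphic functions on $K$. The $\partial_a$ act on
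\begin{equation*}
M=(F\otimes R)\,e^{\Phi}\qquad\text{by}\qquad\partial_a(ge^\Phi)=(\partial_ag+s_ag)e^\Phi .
\end{equation*}
The elements of $M$ represent arbitrary derivatives of $\varphi$, evaluated on $K$. The derivatives of $\varphi$ along $K$ are represented by the subspace
\begin{equation*}
N=\sum_{\alpha}F\,\partial^\alpha e^\Phi\subset M.
\end{equation*}

Put $y=A(t)x$. Let $\Omega^\bullet$ be the algebra of differential forms in $dt_1,\ldots,dt_n$ with coefficients in $F$, modulo $dy_0,\ldots,dy_m$. Here $x$ is treated as a constant, so these are forms on the family of planes of $K$ through a general point. We denote by $d$ the de Rham differential of $\Omega^\bullet\otimes_FM$. With
\begin{equation*}
\theta_i=\xi\,dA_i,\qquad v_i=u_i-\frac{x_i}{x_0}u_0,
\end{equation*}
we have $\Phi=(u_0/x_0)\,\xi y+\sum_{i=1}^kv_i\,\xi A_i$. Therefore, modulo $dy$,
\begin{equation}\label{eq:dphi}
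d\Phi=\sum_{i=1}^kv_i\theta_i,\qquad\sum_{i=0}^kx_i\theta_i=0,\qquad\kappa=u_0^k\,\theta_1\wedge\ldots\wedge\theta_k\,e^\Phi.
\end{equation}

\begin{definition}\label{def:adm}
The complex $K$ is \emph{admissible} if
\begin{equation}\label{eq:adm}
\kappa=\omega+d\eta\qquad\text{for some }\omega\in\Omega^k\otimes N,\ \eta\in\Omega^{k-1}\otimes M.
\end{equation}
\end{definition}

\begin{remark}
The exact term is allowed because it does not change integrals over cycles on which it is regular. The treatment of $\kappa$ as a de Rham class of a system of differential equations follows \cite{Gon97}. As in the classical theory, admissibility is a local condition at a general plane of $K$. The coefficients in \eqref{eq:adm} are meromorphic, and we do not study the behaviour of integrals at their poles.
\end{remark}

We write $S_x=\{v_1=\ldots=v_k=0\}\subset S$. Where the $dy_j$ are independent, we call the coordinates $t$ \emph{adapted} if $(t_{k+1},\ldots,t_n)=y$. In adapted coordinates we have
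\begin{equation}\label{eq:adapted}
s_a=\sum_{i=1}^kB_{ai}v_i\quad(a\leq k),\qquad\kappa=u_0^k\det(B)\,dt_1\wedge\ldots\wedge dt_k\,e^\Phi,
\end{equation}
where $B_{ai}=\xi\,\partial_aA_i$.

\begin{lemma}\label{lem:etale}
Fix $h\in K$ and a point $(x,\xi)\in S$ with $x_0\neq0$. Then $\pi_h$ is defined and \'etale at $(x,\xi)$ if and only if the $dy_j$ are independent at $h$ and $\det B(\xi)\neq0$. In this case $\pi_h$ is defined and injective on $S_x$.
\end{lemma}
\begin{proof}
The restriction of $\pi_h$ to $S_x$ is given by the linear map $\xi\mapsto\xi\,dy$. If this map has a kernel, then $\pi_h$ is undefined at $(x,\xi)$ or contracts a line through it. Otherwise, in adapted coordinates, $\pi_h$ maps $S_x$ isomorphically onto the subspace where the first $k$ coordinates vanish. By \eqref{eq:adapted} its derivative in the normal directions is given by $B$.
\end{proof}

The form $\kappa$ is exact away from $S_x$, in the following precise sense.

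\begin{lemma}\label{lem:cochain}
\leavevmode
\begin{enumerate}
\item\label{it:cech} There are alternating \v Cech cochains $c^q$, for $0\leq q\leq k-1$, on the cover $\{v_i\neq0\}_{i=1}^k$ of $S\setminus S_x$, with values in $\Omega^{k-1-q}\otimes\cO(k-1-q)e^\Phi$, such that
\begin{equation*}
dc^0=\kappa,\qquad dc^{q}=\delta c^{q-1}\quad(1\leq q\leq k-1),\qquad\delta c^{k-1}=0 .
\end{equation*}
\item\label{it:g} Condition \eqref{eq:adm} does not change if $u_0^k$ is replaced in $\kappa$ by any form $g\in\IC(x)[u]$ of degree $k$ with $g(x)\neq0$. It does not change if the columns of $A$ are permuted.
\end{enumerate}
\end{lemma}
\begin{proof}
We work in the exterior algebra on symbols $\theta_1,\ldots,\theta_k$. Let $\Theta=\theta_1\wedge\ldots\wedge\theta_k$, let $\iota_i$ be the contraction dual to $\theta_i$, and let $\varepsilon$ be multiplication by $\sum v_i\theta_i$. The forms $\theta_i$ are closed. So by \eqref{eq:dphi}, if $\alpha$ is a polynomial in the $\theta_i$ whose coefficients depend only on $u$ and $x$, then $d(\alpha e^\Phi)=(\varepsilon\alpha)e^\Phi$.

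The operators $h_i=\iota_i/v_i$ anticommute and satisfy $\varepsilon h_i+h_i\varepsilon=1$. Define
\begin{equation*}
c^q_{i_0\ldots i_q}=u_0^k\,h_{i_0}\cdots h_{i_q}\Theta\;e^\Phi .
\end{equation*}
This has degree $k-1-q$ in $u$, in $\xi$ and as a form. Since $\varepsilon\Theta=0$, we have
\begin{equation*}
\varepsilon h_{i_0}\cdots h_{i_q}\Theta=\sum_{l}(-1)^lh_{i_0}\cdots\widehat{h_{i_l}}\cdots h_{i_q}\Theta .
\end{equation*}
This gives the first two equations of \eqref{it:cech}. The last one holds because the cover has $k$ members.

If $g(x)=0$, then $g=\sum v_ig_i$ with $g_i$ of degree $k-1$, and $g\Theta e^\Phi=d(\sum g_i\,\iota_i\Theta\,e^\Phi)$. This proves the first claim of \eqref{it:g}. For the second we also use $\sum x_i\theta_i=0$, which shows that the products of any $k$ of the forms $\theta_0,\ldots,\theta_k$ agree up to nonzero factors in $\IC(x)$.
\end{proof}

The next statement is Goncharov's necessary condition. We give a proof suited to Definition~\ref{def:adm}.

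\begin{proposition}\label{prop:nec}
If $K$ is admissible, then $\pi_h$ is birational for general $h$.
\end{proposition}
\begin{proof}
Suppose that $\pi_h$ has degree at least two. Choose a general plane $h$ and a general point $w_1=(x,\xi)$ of $S$. Then the coefficients in \eqref{eq:adm} are regular at $(h,x)$, and there is $w_2\neq w_1$ such that $\pi_h(w_2)=\pi_h(w_1)$ and $\pi_h$ is \'etale at both points. By Lemma~\ref{lem:etale} we have $w_2\notin S_x$.

We fix this value of $x$ and use adapted coordinates. Equation \eqref{eq:adm} becomes
\begin{equation}\label{eq:nec}
u_0^k\det(B)\,e^\Phi=Pe^\Phi+\sum_{a\leq k}\partial_a(\eta_ae^\Phi),
\end{equation}
with $P$ a differential operator on $K$. By moving terms into the sum we can assume that $P$ involves only $\partial_{k+1},\ldots,\partial_n$.

For $i=1,2$ let $G_i$ be the graded ring of germs at $(h,w_i)\in K\times S$ of holomorphic sections of $\bigoplus_{j\in\mathbb Z}\cO(j)$. The sections $s_1,\ldots,s_k$ vanish at $(h,w_i)$. As $\pi_h$ is \'etale there, they form a regular sequence in $G_i$.

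We claim that if $ge^\Phi=\sum_{a\leq k}\partial_a(\eta_ae^\Phi)$ with $g,\eta_a\in G_i$ and $g\neq0$, then the term of highest degree of $g$ lies in $(s_1,\ldots,s_k)$. Let $e$ be the highest degree occurring in the $\eta_a$, and let $\bar\eta_a$ be their parts of degree $e$. If $\deg g=e+1$ the claim is clear. Otherwise $\sum s_a\bar\eta_a=0$, so $\bar\eta_a=\sum_bs_b\zeta_{ab}$ with $\zeta$ skew-symmetric of degree $e-1$. Subtracting $\sum_b\partial_b(\zeta_{ab}e^\Phi)$ from $\eta_ae^\Phi$ lowers $e$ and does not change $g$. The claim follows after finitely many steps.

Near $w_2$ the form $\kappa$ is exact by Lemma~\ref{lem:cochain}, so the claim applies to $Pe^\Phi$. If $P$ is nonzero with principal symbol $\sigma$, we get $\sigma(t,s_{k+1},\ldots,s_n)\in(s_1,\ldots,s_k)$ in $G_2$. This is impossible, because $t$ and $s_1,\ldots,s_n$ are local coordinates on the product of $K$ with the cone over $S$. So $P=0$. The claim at $w_1$ now shows that $\det B$ vanishes at $w_1$, which contradicts Lemma~\ref{lem:etale}.
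\end{proof}

\section{From birationality to admissibility}\label{sec:suff}

In this section we address the converse of Proposition~\ref{prop:nec}. The idea is to realize $M/N$ as the space of sections of a sheaf supported on the characteristic scheme, where $\kappa$ is exact.

From now on we regard $S$ as a variety over $F$. Let $T\subset H^0(S,\cO(1))$ be the $F$-span of $s_1,\ldots,s_n$. Let $\pi$ be the corresponding rational map, $Z$ its base scheme and $\cI$ the ideal sheaf of $Z$. These objects are defined over a finitely generated ring of holomorphic functions on $K$. So each property of $\pi$ or $Z$ considered below holds over $F$ if and only if it holds for general $h$. By Lemma~\ref{lem:etale} we have $Z\cap S_x=\emptyset$.

We use two standard facts. If $Z$ is a local complete intersection and $\rho:X\to S$ is its blow-up, with exceptional divisor $E$, then for all $j\geq0$
\begin{equation}\label{eq:lci}
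\op{Sym}^j\cI=\cI^j,\qquad R\rho_*\cO_X(-jE)=\cI^j
\end{equation}
(see \cite[Expos\'e VII]{SGA6}). We say that $Z$ is \emph{mild} if it is a local complete intersection and $X$ has rational singularities. A smooth scheme is mild.

\begin{lemma}\label{lem:coh}
Suppose that $\pi$ is birational.
\begin{enumerate}
\item\label{it:h0} $H^0(S,\cI^j(j))=\op{Sym}^jT$ for all $j\geq0$.
\item\label{it:h1} If $\cI$ is integrally closed, then $H^1(S,\cI(1))=0$.
\item\label{it:hi} If $Z$ is mild, then $H^i(S,\cI^j(j))=0$ for all $i>0$ and $j\geq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mu:Y\to S$ be a birational morphism from a smooth projective variety such that $\cI\cO_Y=\cO_Y(-E')$ is invertible. Then $\mathcal L=\mu^*\cO(1)(-E')$ is the pull-back of $\cO_{\IP^{n-1}}(1)$ by a birational morphism $Y\to\IP^{n-1}$. So for $j\geq0$ we have $H^0(Y,\mathcal L^j)=\op{Sym}^jT$, and the higher cohomology vanishes.

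The sheaf $\mu_*\mathcal L^j$ is $\overline{\cI^j}(j)$, where the bar denotes integral closure. The inclusions
\begin{equation*}
\op{Sym}^jT\subset H^0(\cI^j(j))\subset H^0(\overline{\cI^j}(j))=\op{Sym}^jT
\end{equation*}
give \eqref{it:h0}. The injection $H^1(S,\mu_*\mathcal L)\to H^1(Y,\mathcal L)$ gives \eqref{it:h1}.

If $Z$ is mild, then $\mu$ factors through $X$, and the derived direct image of $\cO_Y$ on $X$ is $\cO_X$. By \eqref{eq:lci} we get $R\mu_*\mathcal L^j=\cI^j(j)$, which proves \eqref{it:hi}.
\end{proof}

The derivations $\partial_a$ act on $\cO_S$ through their action on $F$. So they act on the sheaf $\cM=\bigoplus_{j\geq0}\cO(j)e^\Phi$, whose space of global sections is $M$. We define
\begin{equation*}
\cM_j=\bigoplus_{i=0}^j\cO(i)e^\Phi,\qquad\cN_j=\sum_{|\alpha|\leq j}\cO_S\,\partial^\alpha e^\Phi\subset\cM_j,\qquad\cN=\bigcup_j\cN_j .
\end{equation*}
We have $\partial_a\cN_j\subset\cN_{j+1}$. The term of highest degree of $\partial^\alpha e^\Phi$ is $s^\alpha e^\Phi$. Hence taking the part of degree $j$ gives a surjection
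\begin{equation}\label{eq:symbol}
\cN_j/\cN_{j-1}\longrightarrow\cI^j(j).
\end{equation}
By induction on $j$ it follows that $\cN_j=\cM_j$ outside $Z$.

The argument for the next lemma is familiar from the study of annihilators of powers of a function; compare \cite{CN}.

\begin{lemma}\label{lem:gr}
If $Z$ is a local complete intersection, then \eqref{eq:symbol} is an isomorphism for all $j$.
\end{lemma}
\begin{proof}
The case $j=0$ is clear. For $j\geq1$ consider the surjection $\op{Sym}^jT\otimes\cO_S\to\cN_j/\cN_{j-1}$ that sends the monomial with exponent $\alpha$ to $\partial^\alpha e^\Phi$.

Let $\sum g_as_a=0$ be a local relation with $g_a\in\cO_S$. Then $\sum g_a\partial_ae^\Phi=0$. Applying $\partial^\alpha$ with $|\alpha|=j-1$ we get $\sum g_a\partial_a\partial^\alpha e^\Phi\in\cN_{j-1}$. So the surjection factors through $\op{Sym}^j(\cI(1))$, which is $\cI^j(j)$ by \eqref{eq:lci}. The resulting map is inverse to \eqref{eq:symbol}.
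\end{proof}

\begin{theorem}\label{thm:mild}
Let $K$ be a complex whose characteristic scheme is mild. If $\pi$ is birational, then $K$ is admissible.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:gr}, Lemma~\ref{lem:coh} and induction on $j$, the sheaf $\cN_j$ has no higher cohomology, and its global sections are spanned over $F$ by the $\partial^\alpha e^\Phi$ with $|\alpha|\leq j$. Cohomology on $S$ commutes with direct limits, so $H^0(S,\cN)=N$ and $H^i(S,\cN)=0$ for $i>0$. The sheaf $\cM$ has no higher cohomology either. Therefore $\cQ=\cM/\cN$ satisfies
\begin{equation*}
H^0(S,\cQ)=M/N,\qquad H^i(S,\cQ)=0\quad(i>0).
\end{equation*}

The sheaf $\cQ$ is supported on $Z$, which is contained in $U=S\setminus S_x$. So it has the same cohomology on $U$ as on $S$. It follows that the natural map to hypercohomology
\begin{equation}\label{eq:hyper}
H^k(\Omega^\bullet\otimes M/N)\longrightarrow\mathbb H^k(U,\Omega^\bullet\otimes\cQ)
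\end{equation}
is an isomorphism.

This map factors through the cohomology of the total \v Cech complex of $\Omega^\bullet\otimes\cQ$ for the cover $\{v_i\neq0\}$ of $U$. In that complex $\kappa$ is a coboundary, by Lemma~\ref{lem:cochain}\eqref{it:cech}. So the class of $\kappa$ in $H^k(\Omega^\bullet\otimes M/N)$ is zero. This is Equation \eqref{eq:adm}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The first two conditions are equivalent by Proposition~\ref{prop:nec} and Theorem~\ref{thm:mild}. The variety $S$ has dimension $n-1$ and degree $\binom{n-1}{k}$. By \cite[Proposition 4.4]{Fulton} we have
\begin{equation}\label{eq:degree}
\deg\pi_h=\binom{n-1}{k}-\int_{Z_h}(1+H)^{n-1}c(N_{Z_h/S})^{-1},
\end{equation}
so the last two conditions are equivalent.
\end{proof}

We now describe these complexes by contact conditions. The \emph{conormal variety} of $V\subset\IP^n$ is the closure of the set of pairs formed by a smooth point of $V$ and a hyperplane tangent to $V$ at that point.

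\begin{proposition}\label{prop:contact}
Let $K$ be an irreducible algebraic admissible complex such that $Z_h$ is reduced for general $h$. There are varieties $V_1,\ldots,V_r\subsetneq\IP^n$ such that the union $C$ of their conormal varieties has the following properties.
\begin{enumerate}
\item For general $h\in K$ we have $Z_h\subset C$, and $T_hK$ consists of all matrices $\dot A$ such that $\xi\dot Au=0$ on $Z_h$.
\item No irreducible family of planes of dimension greater than $n$ contains a dense open subset of $K$ and carries a flat family of subschemes of $S$ that extends the $Z_h$ and lies in $C$.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose that a point $p=(u,Au)$ moves together with the plane $A$. The equation of the hyperplane $\xi$ takes on the velocity $\dot p$ the value $\xi\dot Au$.

Consider the total space of the $Z_h$ over a dense open subset of $K$ on which they form a flat family. Let $V_1,\ldots,V_r$ be the closures of the sets swept out by $p$ on its irreducible components. On this total space $\xi\dot Au=0$ by definition. So at a general point of the $i$-th component the hyperplane $\xi$ is tangent to $V_i$ at $p$, and $Z_h\subset C$. The description of $T_hK$ is Lemma~\ref{lem:coh}\eqref{it:h0} for $j=1$.

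Let $K'$ be a family as in the second statement, with subschemes $Z'_h$. They are reduced for general $h\in K'$. Along any curve in a conormal variety the hyperplane annihilates $\dot p$. So for general $h\in K'$ every element of $T_hK'$ vanishes on $Z'_h$. By semicontinuity the linear forms that vanish on $Z'_h$ form a space of dimension at most $n$. Hence $\dim K'\leq n$.
\end{proof}

\begin{example}
Fix a general $(k-1)$-dimensional family of $(k-2)$-planes, and let $K_0$ be the family of $k$-planes that contain one of them. Let $h\in K_0$ be general, and let $u_0=u_1=0$ be the given $(k-2)$-plane in $h$. Then $T_hK_0$ is spanned by the forms $u_0\xi_j$, $u_1\xi_j$ and by $k-1$ general bilinear forms in $(u_2,\ldots,u_k)$ and $\xi$. This system has a smooth base scheme $Z_0$. It maps $S$ birationally onto a cone over $\IP^1\times\IP^m$, which has codimension $m$ and minimal degree $m+1$.

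Choose $m$ hypersurfaces simply tangent to $h$ at general elements of $S$. Let $K\subset K_0$ consist of the nearby planes tangent to all of them. Then $\pi_h$ is obtained by projecting the cone from $m$ general points, as in \cite{Gon90}, so it is birational. The span of these points meets the cone only in the points themselves. Hence, near $Z_0$, the space $T_hK$ generates a reduction of the ideal of $Z_0$, and the ideal of a smooth subvariety has no proper reductions. So $Z_h$ is the disjoint union of $Z_0$ and $m$ points, and $K$ is admissible.

For $k=1$ we get the complexes of Gelfand and Graev formed by the lines tangent to $n-2$ hypersurfaces. For $k=2$ we get the planes that meet a curve and are tangent to $n-3$ hypersurfaces.
\end{example}

\begin{remark}
For $k=1$ no assumption on $Z$ is needed. Indeed $\kappa=dc^0$ is a section of $\Omega^1\otimes\cN_1$ near $Z$, hence everywhere, and $\cN_1=(\cO_S\oplus\cI(1))e^\Phi$. If $\pi$ is birational, Lemma~\ref{lem:coh}\eqref{it:h0} gives \eqref{eq:adm} with $\eta=0$.
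\end{remark}

\begin{question}\label{qu}
Is every complex for which $\pi$ is birational admissible?
\end{question}

\subsection{Planes of dimension two}

For $k=2$ only the sheaves $\cN_1$ and $\cN_2$ play a role. The map \eqref{eq:symbol} need not be injective for $j=2$, but we can still determine the global sections of $\cN_2$.

\begin{lemma}\label{lem:N2}
If $\pi$ is birational, then $H^0(S,\cN_2)\subset N$.
\end{lemma}
\begin{proof}
The part of degree two of a global section of $\cN_2$ lies in $\op{Sym}^2T$ by Lemma~\ref{lem:coh}\eqref{it:h0}, and its part of degree zero lies in $F$. After subtracting derivatives of $e^\Phi$ of order at most two, we can assume that the section is $re^\Phi$ with $r\in F\otimes R_1$. We have to show that $r\in T$.

As $\pi$ is birational, the function field of the cone over $S$ is $F(s_1,\ldots,s_n)$. So $r$ is a rational function of $s$, homogeneous of degree one, and it is enough to show that it has no poles. Suppose that $r$ has a pole along a prime divisor $D$ of $\op{Spec}F[s]$. We call a function \emph{regular} if it lies in the local ring of $D$.

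The valuation of $D$ has a centre $z$ on $S$, and the elements of $\cO_{S,z}$ are regular. Choose $\lambda=u_i\xi_j$ not vanishing at $z$. Since $r/\lambda$ is regular, $\lambda$ has a pole along $D$. Since $re^\Phi$ is a section of $\cN_2$, there are $q^{ab}=q^{ba}$ and $g^a$ in $\cO_{S,z}$ with
\begin{equation}\label{eq:q}
\sum q^{ab}s_as_b=0,\qquad r=\sum q^{ab}\partial_a\partial_b\Phi+\sum g^as_a .
\end{equation}

On the product of $K$ with the cone over $S$ consider the vector field
\begin{equation*}
W=\sum_{a,b}q^{ab}s_a\,\partial_b,
\end{equation*}
where $\partial_b$ is taken, as always, with $u$ and $\xi$ fixed. Applying $\partial_c$ to the first equation in \eqref{eq:q} and using $\partial_cs_b=\partial_bs_c$, we find
\begin{equation*}
W(s_c)=-\frac12\sum(\partial_cq^{ab})s_as_b .
\end{equation*}
So $W$ has regular coefficients in the coordinates $(t,s)$. In particular its divergence with respect to $dt\wedge ds$ is regular. Moreover $W(1/\lambda)=0$ and $1/\lambda$ vanishes on $D$, so $W$ is tangent to $D$. Therefore $W(J)/J$ is regular for every nonzero function $J$.

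Let $dw$ be a rational volume form on the cone over $S$ that does not depend on $t$, and write $dt\wedge ds=J\,dt\wedge dw$. The divergences of $W$ with respect to these two volume forms differ by $W(J)/J$. So the divergence with respect to $dt\wedge dw$ is regular too. It equals
\begin{equation*}
\sum_{a,b}\partial_b(q^{ab}s_a)=\sum q^{ab}\partial_a\partial_b\Phi+\sum(\partial_bq^{ab})s_a .
\end{equation*}
Comparing with \eqref{eq:q} we see that $r$ is regular, a contradiction.
\end{proof}

\begin{theorem}\label{thm:two}
Let $K$ be a complex of $2$-planes. Suppose that $\pi$ is birational and that $H^0(S,\cO(1))\to H^0(Z,\cO_Z(1))$ is surjective. Then $K$ is admissible.
\end{theorem}
\begin{proof}
We use the cochains of Lemma~\ref{lem:cochain}. As $c^1_{12}$ is a section of $\cN_0$, the difference $c^0_2-c^0_1=dc^1_{12}$ is a section of $\Omega^1\otimes\cN_1$. So $c^0_1$ and $c^0_2$ glue to a global section of
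\begin{equation*}
\Omega^1\otimes\cM_1/\cN_1=\Omega^1\otimes\cO_Z(1)e^\Phi .
\end{equation*}
By assumption it is the image of some $\eta\in\Omega^1\otimes H^0(S,\cM_1)$.

On the open set $v_i\neq0$ the form $\kappa-d\eta=d(c^0_i-\eta)$ is a section of $\Omega^2\otimes\cN_2$. The same holds outside $Z$, where $\cN_2=\cM_2$. These three open sets cover $S$, so $\kappa-d\eta\in\Omega^2\otimes N$ by Lemma~\ref{lem:N2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
One implication is Proposition~\ref{prop:nec}. Assume that $\pi$ is birational. We verify the surjectivity required in Theorem~\ref{thm:two}. If $Z$ is reduced, then $\cI$ is integrally closed and Lemma~\ref{lem:coh}\eqref{it:h1} applies.

For $n\leq5$ we can work over the algebraic closure of $F$. The scheme $Z$ is the intersection of the Segre variety with a linear space $\Lambda$ of dimension $2m-1$, so it is cut out by quadrics in $\Lambda$. If $n\leq4$, then $\Lambda$ is empty or a line and the surjectivity is clear.

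Let $n=5$, so that $\Lambda=\IP^3$ and $S=\IP^2\times\IP^2$. The ideal of $S$ is generated by quadrics and the first three steps of its resolution are linear. By \cite[Theorem 1.1]{EGHP}, if a scheme with this property meets a linear space of dimension at most three in dimension at most one, then the ideal sheaf of the intersection is $2$-regular. This gives the surjectivity when $\dim Z\leq1$.

Otherwise $Z$ is a quadric surface in $\Lambda$, for which the surjectivity is again clear, or $Z$ contains a plane. The planes in $S$ are the fibres of its two projections. If $Z$ contained one, then $\pi$ would factor through $\IP^1\times\IP^2$ and would not be dominant.
\end{proof}

\begin{example}
For $2$-planes in $\IP^5$ the Segre variety has degree $6$. In Equation \eqref{eq:degree} a reduced point contributes $1$, and a smooth rational curve of degree $\delta$ contributes $\delta+2$. So a complex is admissible if $Z_h$ is a twisted cubic, a conic and a point, or a line and two points. The planes tangent to four general hypersurfaces have four characteristic points. Here $\deg\pi_h=2$, and the complex is not admissible.
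\end{example}

\section{Torus orbits}\label{sec:torus}

We now turn to Theorem~\ref{thmC}. The characteristic scheme of a torus orbit is usually singular, so we argue directly with four operations on complexes. In this section we allow $k=0$, in which case $\kappa=e^\Phi$ and \eqref{eq:adm} always holds.

\begin{lemma}\label{lem:ops}
Suppose that the family $A(t)$ satisfies \eqref{eq:adm}, and let $\tau$ be a new parameter. Then \eqref{eq:adm} also holds for the family obtained by appending to $A(t)$ one of the following:
\begin{enumerate}
\item\label{op1} $\tau$ times the $i$-th unit row;
\item\label{op2} $\tau$ times the $j$-th row of $A(t)$;
\item\label{op3} $\tau$ times the $j$-th unit column $e_j$;
\item\label{op4} $\tau$ times the column $A_i(t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We start from the identity $\kappa=\omega+d\eta$, and we mark with a prime the objects attached to the new family.

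In the first two cases the new coordinate of $y$ is $\tau x_i$ or $\tau y_j$, so $d\tau=0$ in $\Omega'$. In case \eqref{op1} we have $\Phi'=\Phi+\tau\xi'u_i$, and we multiply the identity by $e^{\tau\xi'u_i}$. In case \eqref{op2} we substitute $\xi_j+\tau\xi'$ for $\xi_j$. Both operations commute with $d$, send $\partial^\alpha e^\Phi$ to $\partial^\alpha e^{\Phi'}$, and send $\kappa$ to $\kappa'$.

In the last two cases there are new variables $u',x'$ and a new form $\theta'$. By Lemma~\ref{lem:cochain}\eqref{it:g} it is enough to treat
\begin{equation*}
\kappa''=u_0^ku'\,\theta'\wedge\theta_1\wedge\ldots\wedge\theta_k\,e^{\Phi'}.
\end{equation*}

In case \eqref{op3} we have $\Phi'=\Phi+\tau u'\xi_j$, $y'=y+\tau x'e_j$ and $\theta'=\xi_jd\tau$. We multiply the identity on the left by $u'\xi_je^{\tau u'\xi_j}d\tau$. The result holds modulo $dy'$, because $dy'=dy$ modulo $d\tau$. The term $\kappa$ becomes $\kappa''$, and the exact term remains exact. Each $\partial^\alpha e^\Phi$ in $\omega$ is replaced by $\partial_\tau\partial^\alpha e^{\Phi'}\in N'$.

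In case \eqref{op4} we can assume, after permuting the columns, that $i\neq0$ unless $k=0$. We apply $u'\,\partial/\partial u_i$ to the identity. Then we substitute $u_i+\tau u'$ for $u_i$ and $x_i+\tau x'$ for $x_i$, and we multiply on the left by $d\tau$. The substitution turns $\Phi$ into $\Phi'$ and $y$ into $y'$. As before the exact term remains exact, and each $\partial^\alpha e^\Phi$ is replaced by $\partial_\tau\partial^\alpha e^{\Phi'}$. The term $\kappa$ becomes
\begin{equation*}
u_0^ku'(\xi A_i)\,d\tau\wedge\theta_1\wedge\ldots\wedge\theta_k\,e^{\Phi'} .
\end{equation*}
Since $\theta'=(\xi A_i)d\tau+\tau\theta_i$, this is $\kappa''$ when $k\geq1$. When $k=0$ it is $(1+\tau x'/x_0)\kappa''$ by \eqref{eq:dphi}. In that case there is no exact term, and we can divide by this factor.
\end{proof}

The matroid of a plane $\IP(L)$ is the matroid of the $n+1$ coordinate functions on $L$. A connected matroid with at least two elements is \emph{series-parallel} if it is obtained from a circuit with two elements by series and parallel extensions. Crapo's invariant $\beta$ is positive for every connected matroid with at least two elements \cite{Crapo}, and it equals one exactly for the series-parallel ones \cite{Brylawski}.

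\begin{proof}[Proof of Theorem~\ref{thmC}]
Order the coordinates so that $L$ is the graph of a matrix $A$. The orbit consists of the matrices obtained by rescaling the rows and the columns of $A$. Its tangent space is spanned by the forms $u_i(\xi A)_i$ and $\xi_j(Au)_j$. Set $z=(u,Au)\in L$ and $\zeta=(-\xi A,\xi)\in L^\perp$. Then $\pi_h$ is the Hadamard product
\begin{equation*}
\IP(L)\times\IP(L^\perp)\dashrightarrow\Big\{[b]\in\IP^n\ \Big|\ \sum b_e=0\Big\},\qquad(z,\zeta)\longmapsto[z_0\zeta_0:\ldots:z_n\zeta_n].
\end{equation*}

The fibre over a general $b$ corresponds to the points $[z]$ with nonzero coordinates such that $(b_e/z_e)_e\in L^\perp$. These are the critical points of $\prod z_e^{b_e}$ on the complement of the coordinate hyperplanes in $\IP(L)$. By a theorem of Orlik and Terao \cite{OT}, conjectured by Varchenko, their number is the invariant $\beta$ of the matroid. So $\pi_h$ is dominant of degree $\beta$. If the orbit is admissible, then $\beta=1$ by Proposition~\ref{prop:nec}, and the matroid is series-parallel.

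We prove the converse by induction on $n$. For $n=1$ we have $k=0$ and there is nothing to show. For $n\geq2$ the matroid has two parallel elements or two elements in series. In the first case some row of $A$ is proportional to a unit row or to another row. In the second case some column of $A$ is proportional to a unit column or to another column.

Removing this row or column deletes one of the two parallel elements, or contracts one of the two elements in series. So the smaller matrix has a connected series-parallel matroid, and its orbit is admissible by induction. The orbit of $A$ is obtained from it by one of the operations of Lemma~\ref{lem:ops}, and is therefore admissible.
\end{proof}

\begin{example}
The orbit of a general line in $\IP^3$ is the classical tetrahedral complex. Its matroid is uniform of rank two on four elements, so $\beta=2$ and the complex is not admissible.

The $2$-planes in $\IP^5$ given by
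\begin{equation*}
A(t)=\begin{pmatrix}t_1&t_2&0\\0&t_3&t_4\\0&0&t_5\end{pmatrix}
\end{equation*}
form an orbit that is built from $(t_1)$ by the operations \eqref{op1} and \eqref{op3} of Lemma~\ref{lem:ops}. So this complex is admissible. Its characteristic scheme is defined by
\begin{equation*}
u_0\xi_0=u_1\xi_0=u_1\xi_1=u_2\xi_1=u_2\xi_2=0.
\end{equation*}
It consists of two incident lines and a point, so it is singular.
\end{example}

\end{document}
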